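\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{Gr}}
\newcommand{\pone}{\mathbb{P}^1}

\begin{document}

\title[A Direct Computation of $K_1$-Zero-Cycles]{A Direct Computation of $K_1$-Zero-Cycles on the Second Generalized Severi-Brauer Variety of an Algebra of Index 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14C25, Secondary 16K20}

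\begin{abstract}
McFaddin showed that for an algebra $A$ of index 4, the $K_1$-zero-cycles on $\SB_2(A)$ correspond to pairs $(u,\alpha)\in K_1(A)\times F^\times$ with $\Nrd(u)=\alpha^2$. We give a short proof, valid over any field, which does not use Clifford groups, $R$-equivalence classes, or the theorem of Chernousov and Merkurjev. An identity among the roots of a quartic produces a cycle for each general pair, and reciprocity over the projective line shows that the pair determines the cycle.
\end{abstract}

\maketitle

\section{Introduction}

Zero-cycles with coefficients tie the geometry of a twisted flag variety to the $K$-theory of the algebra by which it is twisted. For a variety $X$ over a field $F$, the group of \emph{$K_1$-zero-cycles} is
$$A_0(X,K_1)=\operatorname{coker}\Big(\coprod_{x\in X_{(1)}}K_2(F(x))\longrightarrow\coprod_{x\in X_{(0)}}F(x)^\times\Big),$$
where $X_{(i)}$ denotes the points of dimension $i$ and the map is built from tame symbols \cite{Quillen, Rost}. Merkurjev and Suslin \cite{MS} identified this group with $K_1(A)$ when $X$ is the Severi-Brauer variety of $A$. Our purpose is to give a direct proof of the following analogue, due to McFaddin \cite{McF}.

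\begin{thm*}[\ref{thm:main}]
Let $F$ be any field, $A$ a central simple $F$-algebra of index 4 and any degree, and $X=\SB_2(A)$. Then
$$A_0(X,K_1)\simeq\{(u,\alpha)\in K_1(A)\times F^\times\mid \Nrd_A(u)=\alpha^2\}.$$
\end{thm*}

In \cite{McF} the field is assumed perfect and of characteristic not 2. The proof there reduces to degree 4 by birational invariance and regards $X$ as an involution variety. It then applies the theorem of Chernousov and Merkurjev \cite{CM01}, which expresses $A_0(X,K_1)$ as a Clifford group modulo $R$-trivial elements of a spin group. The exceptional isomorphism $A_3=D_3$ and Voskresenski\u{\i}'s theorem \cite{Vos} identify this quotient.

We use none of these results, and of the exceptional isomorphism only the Pl\"ucker quadric remains. Instead we write down the map and check that it is bijective, using two facts. First, the variation of a cycle along a line depends only on its norm to $\mathbb{G}_m$. Second, if $a_1a_2a_3a_4=\alpha^2$, then
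$$(\alpha+a_1a_2)(\alpha+a_1a_3)(\alpha+a_1a_4)=c\,a_1$$
with $c$ symmetric in the $a_i$. Applied to the eigenvalues of an element $a$ of reduced norm $\alpha^2$, this identity gives an explicit cycle attached to $(a,\alpha)$. Apart from these facts, which we prove, we need only textbook material on simple algebras, Chow groups, and $K$-theory.

Several ideas are borrowed. The first component of our map is modeled on \cite{MS}. The idea of controlling $K_1$-zero-cycles by their norms when $\CH_0$ is torsion-free comes from \cite{CM01}, which generalizes Rost's work on quadrics \cite{RostSpin}. We need it only over $\pone$. The torsion-freeness itself (Lemma~\ref{lem:chow}) is due to Krashen \cite[Thm.~7.3]{Kra}, under a mild hypothesis on $F$. We include a short proof which follows the reduction to quadratic points in \cite{Kra, CM06}. Finally, the sextic resolvent of a quartic algebra is classical, and Tignol has studied the associated tori. Our formula \eqref{eq:six} is an explicit form, for general elements, of the first norm relation in \cite[Prop.~3.1]{Tig}.

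Section 2 fixes notation and defines the map. Section 3 treats cycles varying along a line, and Section 4 constructs the explicit cycles. The theorem is deduced in Section 5.

\section{Preliminaries and Notation}

Write $A=M_m(D)$, where $D$ is a central division algebra of degree 4. The existence of $D$ forces $F$ to be infinite. We identify
$$K_1(A)=K_1(D)=D^\times/[D^\times,D^\times]$$
by Morita equivalence and the Dieudonn\'e determinant \cite[III.1]{Wei}. These identifications preserve reduced norms. The class of an automorphism $t$ of a finite-dimensional right $D$-space $I$ is written $\det_D(t\,|\,I)$. For a commutative $F$-algebra $S$, put $D_S=D\otimes_FS$ and
$$G(S)=\{(a,\alpha)\in D_S^\times\times S^\times\mid\Nrd(a)=\alpha^2\}.$$
Let $\overline G\subset K_1(D)\times F^\times$ be the group on the right side of the theorem. The natural map $G(F)\to\overline G$ is onto.

\subsection{Severi-Brauer Varieties}

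See \cite[\S1]{KMRT}. For a central simple algebra $B$ over a field $k$, the variety $\SB_r(B)$ parametrizes right ideals of reduced dimension $r$. It has a $k$-point exactly when $\ind(B)$ divides $r$. Any two $k$-points are related by $I'=bI$ with $b\in B^\times$, and the curve $s\mapsto(1-s+sb)I$ shows:
\begin{equation}\label{eq:link}
\text{any two $k$-points of $\SB_r(B)$ are joined by a morphism from $\pone_k$.}
\end{equation}

Put $X=\SB_2(A)$ and $Y=\SB_2(D)$. By Morita equivalence, a point $x\in X(E)$ with values in a commutative $F$-algebra $E$ is a direct summand $I_x$ of the right $D_E$-module $D_E^m$, of rank 8 over $E$. The first coordinate of $D^m$ embeds $Y$ in $X$. The two varieties have points over the same fields.

If $E$ is finite over a field $k\supset F$ and $t\in E^\times$, then the automorphism $t$ of the $D_k$-module $I_x$ satisfies
\begin{equation}\label{eq:nrd}
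\Nrd(t\,|\,I_x)=N_{E/k}(t)^2 .
\end{equation}
Indeed, we may assume that $D_k$ is split. Then $I_x$ corresponds to a projective $E$-module of rank 2, and the reduced norm is the determinant of $t$ on that module.

\subsection{The Comparison Map}

Let $E$ be a finite product of finite field extensions of $F$, and let $x\in X(E)$ and $t\in E^\times$. We write $[x,t]\in A_0(X,K_1)$ for the push-forward of $t$ along $x\colon\Spec E\to X$. Every element of $A_0(X,K_1)$ has this form.

\begin{prop}\label{prop:phi}
There is a homomorphism $\Phi\colon A_0(X,K_1)\to\overline G$ with
$$\Phi[x,t]=\big({\det}_D(t\,|\,I_x),\ N_{E/F}(t)\big).$$
\end{prop}

\begin{proof}
Let $K_1'$ denote $K_1$ of coherent sheaves. For each integral curve $C\subset X$, Quillen's localization sequence $K_2(F(C))\to\coprod_yF(y)^\times\to K_1'(C)$ is exact \cite[\S7]{Quillen}. Hence $[x,t]\mapsto x_*(t)$ is a well-defined map $A_0(X,K_1)\to K_1'(X)$.

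Let $\mathcal I$ be the tautological bundle of right $D$-modules on $X$. The functors $\mathcal F\mapsto\Gamma(X,\mathcal F\otimes\mathcal I)$ and $\mathcal F\mapsto\Gamma(X,\mathcal F)$ are exact on the sheaves for which $\mathcal F\otimes\mathcal I$ and $\mathcal F$ have no higher cohomology. These sheaves suffice to compute $K'_1(X)$, as in the construction of projective push-forward \cite[\S7, 2.7]{Quillen}. We obtain a map $K_1'(X)\to K_1(D)\times F^\times$. The two functors send $x_*\mathcal O_{\Spec E}$ to $I_x$ and $E$, which gives the formula. The image lies in $\overline G$ by \eqref{eq:nrd}.
\end{proof}

\section{Zero-Cycles, Families, and Norms}

\subsection{Ordinary Zero-Cycles}

\begin{lem}\label{lem:chow}
There is a quadratic field extension $K/F$ with $X(K)\neq\emptyset$. For every field $k\supset F$, the map $\deg\colon\CH_0(X_k)\to\mathbb Z$ is injective.
\end{lem}

\begin{proof}
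Let $L/k$ be a finite extension with $X(L)\ne\emptyset$. By \eqref{eq:link}, all $L$-points have the same push-forward $[L]\in\CH_0(X_k)$. These classes generate $\CH_0(X_k)$, and $[L']=[L':L]\,[L]$ for $L\subset L'$. This proves injectivity when $X(k)\neq\emptyset$.

Suppose that $X(k)=\emptyset$. Twisting the Pl\"ucker embedding $\gr(2,4)\subset\mathbb P^5$ makes $Y_k$ a divisor of degree 2 in $\SB_1(B)$, for an algebra $B$ of degree 6. A maximal subfield of $D_k$ splits $B$, so $\ind(B)$ divides $\gcd(6,4)=2$. Thus $\SB_2(B)$ has $k$-points. They are the twisted lines in $\SB_1(B)$, and by \eqref{eq:link} all of these lines are rationally equivalent.

No twisted line lies in $Y_k$. Indeed, a line in $\gr(2,4)$ is a pencil of planes with a common one-dimensional subspace, and that subspace would descend to a $k$-point of $\SB_1(D_k)$. Each twisted line therefore meets $Y_k$ in a subscheme of degree 2, which is a closed point because $Y(k)=\emptyset$. Conversely, every closed point of degree 2 spans a twisted line. Intersection with a Cartier divisor preserves rational equivalence \cite[\S2.6]{Ful}. So $Y_k$ has points of degree 2, and they are all rationally equivalent.

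Taking $k=F$ gives $K$. Whenever $X(k)=\emptyset$, the algebra $K_k=K\otimes_Fk$ is a field, and we have shown that
\begin{equation}\label{eq:quad}
[L]=[K_k]\quad\text{for every quadratic extension $L/k$ with $X(L)\neq\emptyset$.}
\end{equation}

Restriction to $K_k$ followed by corestriction shows that $\ker(\deg)$ is killed by 2. It therefore injects under extensions of odd degree. Passing to a union of such extensions, we may assume that every finite extension of $k$ is a tower of quadratic ones \cite[\S101.B]{EKM}. If $L/k$ is finite and $X(L)\ne\emptyset$, its tower has a step $k'\subset L'$ with $X(k')=\emptyset$ and $X(L')\neq\emptyset$. Applying \eqref{eq:quad} over $k'$ and pushing forward to $k$ gives $[L']=[K_{k'}]$. Hence $[L]=[L:L']\,[k':k]\,[K_k]$, and $\CH_0(X_k)$ is generated by $[K_k]$.
\end{proof}

Fix such a field $K$ and a point $x_K\in X(K)$.

\subsection{Families}

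Let $R\subset F(s)$ be the ring of rational functions which are regular at $s=0$ and $s=1$. An element of $R$, or of a finite $R$-algebra, is a unit exactly when its values at 0 and 1 are units.

\begin{defn}
A \emph{family} is a triple $\zeta=(E,x,t)$, where $E$ is a finite free commutative $R$-algebra with reduced fibers at 0 and 1, $x\in X(E)$, and $t\in E^\times$. Restriction to the two fibers gives its \emph{values} $\zeta(0),\zeta(1)\in A_0(X,K_1)$. Its \emph{norm} is $N(\zeta)=N_{E/R}(t)\in R^\times$.
\end{defn}

\begin{lem}\label{lem:rigid}
If $\zeta$ and $\zeta'$ are families with $N(\zeta)/N(\zeta')\in F^\times$, then
$$\zeta(1)-\zeta(0)=\zeta'(1)-\zeta'(0).$$
\end{lem}

\begin{proof}
Forming the family $(E\times E',(x,x'),(t,t'^{-1}))$, we reduce to showing that $\zeta(0)=\zeta(1)$ when $N(\zeta)$ is constant.

Since the fibers are reduced, the localizations of $E$ at maximal ideals are discrete valuation rings with uniformizer $s$ or $s-1$. They are therefore the local rings, at the points over 0 and 1, of the normalization $C$ of $\pone$ in $E\otimes_RF(s)$. The curve $C$ is regular and projective, possibly disconnected, and $x$ extends to a morphism $C\to X$.

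Put $f=s/(s-1)$. Proper push-forward commutes with boundaries \cite[Prop.~4.6]{Rost}, so the tame symbols of $\{f,t\}$ satisfy
$$\sum_{y\in C_{(0)}}\big[x(y),\partial_y\{f,t\}\big]=0\quad\text{in }A_0(X,K_1).$$
The points over 0 contribute $\zeta(0)$, and the points over 1 contribute $-\zeta(1)$.

Let $p$ be any other closed point of $\pone$, with residue field $k$. For $y$ over $p$ we have $\partial_y\{f,t\}=f(p)^{-v_y(t)}$. So the total contribution of these points is the image of $z_p\otimes f(p)^{-1}$ under product and push-forward,
$$\CH_0(X_k)\otimes k^\times\to A_0(X_k,K_1)\to A_0(X,K_1),\qquad\text{where } z_p=\sum_{y\mid p}v_y(t)\,[x(y)].$$
Now $\deg z_p=\sum_{y\mid p}v_y(t)[F(y):k]=v_p(N(\zeta))=0$. Hence $z_p=0$ by Lemma~\ref{lem:chow}, and the contribution vanishes.
\end{proof}

\section{The Sextic Resolvent}

Let $S$ be $F$ or $R$, and let $g=(a,\alpha)\in G(S)$. Write the reduced characteristic polynomial of $a$ as $\chi=T^4-\sigma_1T^3+\sigma_2T^2-\sigma_3T+\alpha^2$, and put
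$$c=\alpha(\alpha\sigma_1+\sigma_3).$$
We call $g$ \emph{general} if $c$ and the discriminant of $\chi$ are units of $S$.

Let $a_1,\dots,a_4$ be the roots of $\chi$ in a ring over which it factors, and put $t_{ij}=\alpha+a_ia_j$. We claim that
\begin{align}
\prod_{j\ne i}t_{ij}&=c\,a_i\quad\text{for each } i,\label{eq:three}\\
\prod_{i<j}t_{ij}&=c^2\alpha.\label{eq:six}
\end{align}
For \eqref{eq:three}, take $i=1$ and let $\tau_1,\tau_2,\tau_3$ be the elementary symmetric functions of $a_2,a_3,a_4$. Since $a_1\tau_3=\alpha^2$,
$$t_{12}t_{13}t_{14}=\alpha^3+\alpha^2a_1\tau_1+\alpha a_1^2\tau_2+a_1^3\tau_3=\alpha a_1\big(\alpha(a_1+\tau_1)+(a_1\tau_2+\tau_3)\big)=c\,a_1.$$
For \eqref{eq:six}, note that $t_{kl}=\alpha t_{ij}/(a_ia_j)$ when $\{k,l\}$ is the complement of $\{i,j\}$. The product of all six terms is thus $(ca_1)^2\alpha^3/(a_1^3\tau_3)=c^2\alpha$.

\begin{lem}\label{lem:move}
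For every $g\in G(F)$ there is an $h\in G(F)$ such that $h$ and $gh$ are general.
\end{lem}

\begin{proof}
Write $g=(a,\alpha)$ and try $h=(b^2,\Nrd b)$ with $b\in D^\times$. The condition that $gh$ be general is Zariski open in $b$. To see that it is nonempty, extend scalars to an algebraic closure, make $a$ upper triangular, and take $b=\operatorname{diag}(b_1,\dots,b_4)$. For generic $b_i$, the eigenvalues $a_ib_i^2$ of $ab^2$ are distinct and the elements $\alpha b_1b_2b_3b_4+a_ia_jb_i^2b_j^2$ are nonzero. Then $gh$ is general by \eqref{eq:six}. The same argument applies with 1 in place of $g$. Since $F$ is infinite, some $b\in D^\times$ satisfies both conditions.
\end{proof}

Now let $g\in G(S)$ be general. The universal splitting algebra $S'=S[a_1,\dots,a_4]$ of $\chi$ is a Galois $S$-algebra with group $\mathfrak S_4$. The invariants of the stabilizer of $\{1,2\}$ form an \'etale $S$-algebra $E$ of rank 6, whose geometric points are the unordered pairs of roots of $\chi$. The eigenprojections
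$$e_i=\prod_{j\neq i}\frac{a-a_j}{a_i-a_j}\in D_{S'}$$
are orthogonal idempotents of reduced rank 1. Thus $e=e_1+e_2$ lies in $D_E$, and $eD_E$ is a point $x\in Y(E)\subset X(E)$. Likewise $t=\alpha+a_1a_2$ lies in $E$. By \eqref{eq:six} it has norm $c^2\alpha$, so it is a unit. Define
$$\psi(g)=\big(E\times K_S,\ (x,x_K),\ (t,c^{-1})\big),\qquad K_S=K\otimes_FS.$$
When $S=F$, we also write $\psi(g)$ for the resulting class $[x,t]+[x_K,c^{-1}]$.

\begin{prop}\label{prop:psi}
Let $g=(a,\alpha)\in G(S)$ be general.
\begin{enumerate}
\item If $S=R$, then $\psi(g)$ is a family with norm $\alpha$ and values $\psi(g(0))$ and $\psi(g(1))$.
\item If $S=F$, then $\Phi(\psi(g))$ is the class of $g$ in $\overline G$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases the norm is $c^2\alpha\cdot c^{-2}=\alpha$. The construction commutes with base change, so (1) follows.

For (2) it remains to compute the component in $K_1(D)$. Let $L=F[a]$, a maximal subfield of $D$. The idempotent $e$ lies in $L\otimes_FE$, so $I_x=W\otimes_LD$ with $W=e(L\otimes_FE)$. Under the embedding of $L$ which sends $a$ to $a_i$, the $L$-space $W$ splits into three lines, indexed by the pairs $\{i,j\}$ containing $i$. On these $t$ acts by $t_{ij}$. Hence $\det_L(t\,|\,W)=ca$ by \eqref{eq:three}, and $\det_D(t\,|\,I_x)$ is the class of $ca$.

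The module $I_{x_K}$ has dimension 16 over $F$, hence dimension 1 over $D$. So $\det_D(c^{-1}\,|\,I_{x_K})$ is the class of $c^{-1}$. The product of the two classes is the class of $a$.
\end{proof}

\section{Main Result}

\begin{thm}\label{thm:main}
Let $F$ be any field, $A$ a central simple $F$-algebra of index 4, and $X=\SB_2(A)$. Then $\Phi$ is an isomorphism
$$A_0(X,K_1)\xrightarrow{\ \sim\ }\{(u,\alpha)\in K_1(A)\times F^\times\mid\Nrd_A(u)=\alpha^2\}.$$
\end{thm}

\begin{proof}
\emph{Surjectivity.} Given $g\in G(F)$, choose $h$ as in Lemma~\ref{lem:move}. By Proposition~\ref{prop:psi}(2), $\Phi(\psi(gh)-\psi(h))$ is the class of $g$.

\emph{Injectivity.} Let $z=[x,t]$ lie in the kernel, with $x\in X(E)$ and $t\in E^\times$. The family
$$\zeta=(E\otimes_FR,\ x,\ 1-s+st)$$
has values $\zeta(0)=0$ and $\zeta(1)=z$. Its norm $\alpha\in R^\times$ satisfies $\alpha(0)=\alpha(1)=1$. We will compare $\zeta$ with a family whose two values are equal.

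The element $1-s+st$ acts on the free $D_R$-module $I_x\otimes_FR$ by an invertible matrix. The first column of this matrix is nonzero at both 0 and 1. Adding to the first row suitable other rows, multiplied by $s$ or $1-s$, we can make the leading entry a unit. Gaussian elimination thus makes the matrix diagonal, and its class in $K_1(D_R)$ is represented by some $a\in D_R^\times$. By \eqref{eq:nrd} over $F(s)$, we have $\Nrd(a)=\alpha^2$.

The classes of $a(0)$ and $a(1)$ in $K_1(D)$ are 1 and $\det_D(t\,|\,I_x)=1$. So both elements lie in $[D^\times,D^\times]$. The evaluation map $D_R^\times\to D^\times\times D^\times$ is onto, since $(1-s)b_0+sb_1$ lifts $(b_0,b_1)$. It is therefore onto on commutator subgroups. After multiplying $a$ by a product of commutators, which does not change $\Nrd(a)$, we may assume that $a(0)=a(1)=1$.

Thus $g=(a,\alpha)\in G(R)$ satisfies $g(0)=g(1)=1$. Choose a general $h=(b,\beta)\in G(F)$ by Lemma~\ref{lem:move}. Then $gh\in G(R)$ is general, because both of its values equal $h$. By Proposition~\ref{prop:psi}(1), the family $\psi(gh)$ has norm $\alpha\beta$, and both of its values equal $\psi(h)$. Since $\beta$ is constant, Lemma~\ref{lem:rigid} gives
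$$z=\zeta(1)-\zeta(0)=\psi(h)-\psi(h)=0.\qedhere$$
\end{proof}

\begin{rem}
The second component of $\Phi$ is the norm $A_0(X,K_1)\to F^\times$. Its kernel is therefore $SK_1(A)$, and its image consists of the $\alpha$ for which $\alpha^2$ is a reduced norm. For a biquaternion division algebra, $X$ is the Albert quadric, and this description of the kernel goes back to Rost (see \cite{RostSpin, CM01}).
\end{rem}

\end{document}
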